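\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage[all]{xy}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sC}{{\sf C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title[Octonions and supercharges]
{Octonions and supercharges beyond supergravity}
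\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cayley plane attaches to each irrep of $F_4$ a triplet of massless
fields in eleven dimensions. The first triplet is supergravity, and no other
represents the supersymmetry algebra. We prove that a two-parameter family
of triplets nevertheless carries sixteen $\Spin(9)$-covariant supercharges,
every non-zero real combination of which maps the bosons isomorphically onto
the fermions. Conversely, these are the only multiplets in dimension
$D\ge 11$ with such charges and a single fermion field or a single boson
field. Neither a bound on the spin nor closure of the algebra is assumed. As
a consequence we obtain an infinite family of first order elliptic complexes
on the Cayley plane. The existence proof rests on triality and on the
automorphism group $G_2$ of the octonions.
\end{abstract}

\section{Introduction}

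If the octonions are more than an ornament of $M$-theory, they should follow
from some simple physical requirement, and they should lead to structure not
known beforehand. The evidence for their presence was collected by Boya [1].
It includes the brane scan, the $E$-series of duality groups, $G_2$
holonomy, and the Cayley plane $\Oc\mathbb{P}^2=F_4/\Spin(9)$.

The last item is the sharpest. Pengpan and Ramond (1998) [2] noticed that the
graviton, gravitino and 3-form of 11 $D$ supergravity head an infinite list
of triplets of irreps of $\Spin(9)$, now called Euler triplets. Gross,
Kostant, Ramond and Sternberg [3] showed that there is one triplet for each
irrep of $F_4$, with supergravity coming from the trivial one. Many of the
higher triplets have as many bosons as fermions. None of them is a
supermultiplet (Brink, Ramond and Xiong [4]; see also [5]).

As far as we know, this balance has been understood only as an identity of
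characters, with no covariant operator pairing the states. Here we find all
the triplets in which a spinor charge does pair them. We also show that, for
a single fermion field in $D\ge 11$, the existence of such a charge forces
both $D=11$ and the Cayley plane. The result is stated in section 2.
Existence is proved in sections 3--5 and the converse in section 6. For the
standard facts on octonions and triality see [6], [7].

\section{The Cayley plane and its triplets}

Let $R$ be the irrep of $F_4$ with Dynkin labels $[a_1,a_2,a_3,a_4]$. In
Dynkin labels of $\Spin(9)$, the result of [2], [3] reads
\begin{eqnarray}
R\otimes(44-128+84)&=&[2+a_2+a_3+a_4,\,a_1,\,a_2,\,a_3]\nonumber\\
&&-\,[1+a_2+a_3,\,a_1,\,a_2,\,1+a_3+a_4]\nonumber\\
&&+\,[a_2,\,a_1,\,1+a_2+a_3,\,a_4].\label{gkrs}
\end{eqnarray}
Equivalently, the Weyl numerator of $R$ is the alternating sum of the three
Weyl numerators of $\Spin(9)$. Different $R$ give disjoint triplets.

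We shall need the labels $[p-q,q-1,0,0]$, with integers $p\ge q\ge1$. In
orthonormal coordinates $(x_0,x_1,x_2,x_3)$ the three highest weights are
then
\be
\begin{array}{ll}
\sG_{pq}:&(p+q,\ p-1,\ q-1,\ 0),\\[2pt]
\Psi_{pq}:&(p+q-\hf,\ p-\hf,\ q-\hf,\ \hf),\\[2pt]
\sC_{pq}:&(p+q-1,\ p,\ q,\ 0).
\end{array}\label{family}
\ee
We usually drop the subscripts. By (\ref{gkrs}),
\be
\dim\Psi=\dim\sG+\dim\sC .\label{dim}
\ee

\begin{center}
\begin{tabular}{crrrr}
$(p,q)$&\qquad$R$&\qquad$\sG$&\qquad$\sC$&\qquad$\Psi$\\
$(1,1)$&1&44&84&128\\
$(2,1)$&52&910&1650&2560\\
$(2,2)$&1274&7700&12012&19712
\end{tabular}
\end{center}

\centerline{\underline{Table I}.- First members of the family (dimensions
from [2])}

\bigskip

Massless particles in $D=n+2$ dimensions are classified by $\Spin(n)$. Let
$S$ be an irreducible {\sl real} spinor module of this group. A
{\sl multiplet} is a pair $B,F$ of non-zero finite-dimensional complex
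unitary modules. A {\sl supercharge} is a real-linear equivariant map
$Q:S\to{\rm Hom}(B,F)$. It defines odd Hermitian operators
$\widehat Q(\eps)=Q(\eps)+Q(\eps)^\dagger$ on $B\oplus F$. The light-cone
supersymmetry algebra is the Clifford relation
\be
\widehat Q(\eps)^2=|\eps|^2 .\label{cliff}
\ee
We keep only its positivity. We call $Q$ {\sl non-degenerate} if
$\widehat Q(\eps)^2>0$ for all $\eps\ne0$, that is, if every such $Q(\eps)$
is an isomorphism.

\stat{Theorem}{\sl Let $D\ge 11$, and let one of $B,F$ be irreducible. A
non-degenerate supercharge exists if and only if $D=11$ and, for some
$p\ge q\ge1$, the two modules are
$$
\Psi_{pq}\qquad{\rm and}\qquad \sG_{pq}\oplus\sC_{pq}.
$$
It is then unique up to rescaling on $\sG_{pq}$ and on $\sC_{pq}$. It can be
scaled to satisfy (\ref{cliff}) only for $p=q=1$.}
\medskip

The case $p=q=1$ is the link between $F_4$ and supergravity reviewed in [1],
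and the last sentence is known [4]. What is new is the existence for all
other $(p,q)$, and the converse. The nearest earlier construction we know is
the ``shadow supersymmetry'' of Brink [8] for $SU(3)/SU(2)\times U(1)$, which
transports the charges of the lowest triplet by step operators. Nahm's bound
$D\le11$ [9] has different hypotheses from ours, namely closure of the
algebra and spin at most 2.

The candidates for $Q$ are easy to name. The spinor module of $\Spin(2r+1)$
is minuscule. So its product with the irrep $U$ of highest weight $\lambda$
contains, once each, the irreps $U'$ with dominant highest weight
$\lambda+(\pm\hf,\ldots,\pm\hf)$, and nothing else. For each of them there is
a non-zero equivariant map
$$
z(\eps):U\to U',
$$
linear in the spinor $\eps$ and unique up to scale. It is the symbol of a
gradient of Stein and Weiss [10], and we write $z$ for all such maps. We shall
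prove that, for every real $\eps\ne0$,
\be
\xymatrix{0\ar[r]&\sC\ar[r]^{z(\eps)}&\Psi\ar[r]^{z(\eps)}&\sG\ar[r]&0}
\label{seq}
\ee
is exact.

We use the Borel--Weil--Bott theorem [11] in the following form. Let $U$ be
an irrep and $\fn$ the nilradical of a parabolic subalgebra. On the
corresponding flag variety, the homogeneous bundle with fibre $U/\fn U$ has
$H^0=U$ and no higher cohomology. If the parabolic contains the negative
roots, these are exactly the irreducible homogeneous bundles with dominant
highest weight. All Lie algebras below are complexified, and $\cU$ denotes
the enveloping algebra.

\section{Spinors in seven dimensions and the group $G_2$}

The problem reduces to one for $\Spin(7)$, whose weights we write as
$x_1e_1+x_2e_2+x_3e_3$. Let $\Delta$ be its complex spinor module. Deleting
the first entry in (\ref{family}) gives three irreps,
$$
V:(p,q,0),\qquad V':(p-\hf,q-\hf,\hf),\qquad V'':(p-1,q-1,0).
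$$
We grade every module by the element $h$ with eigenvalue $x_1+x_2+x_3$. The
part of $\fso_7$ of degree $\ge0$ is a parabolic subalgebra
$$
\fp=\mathfrak{gl}_3\oplus\fn_1\oplus\fn_2,\qquad \fn_2=[\fn_1,\fn_1],
$$
where $\fn_1$ has the roots $e_j$ and $\fn_2$ the roots $e_j+e_k$. Its group
$P$ preserves the line of a spinor $\eta_+$ of weight $(\hf,\hf,\hf)$. Fix a
non-zero vector
$$
g\in V\quad{\rm of\ the\ extremal\ weight}\quad(q,0,-p).
$$

\stat{Lemma 1}{\sl (a) For every non-zero $\eta\in\Delta$, the maps $z(\eta)$
form an exact sequence $V\to V'\to V''\to0$.

(b) The kernel of $z(\eta_+):V\to V'$ is contained in $\cU(\fp)g$.}

\pf We use the method of Koszul resolutions (see [12]). Let $Y$ be the
7-dimensional variety of isotropic planes $\Pi\subset\C^7$. In each of
$\Delta,V,V',V''$ take the subspace killed by the nilradical of the
stabilizer of $\Pi$. This gives bundles $\Sigma,\cV,\cV',\cV''$ on $Y$, with
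$\Sigma$ of rank 2. Comparing highest weights for the Levi factor
$\mathfrak{gl}_2\oplus\fso_3$,
$$
\cV'=\cV''\otimes\Sigma,\qquad \cV=\cV''\otimes\det\Sigma .
$$
Through the invariant bilinear form of $\Delta$, a spinor $\eta$ is a section
of $\Sigma^*$. Let $Z_\eta$ be its zero scheme.

Consider first $\eta_+$. By the Bruhat decomposition $P$ has three orbits on
$Y$. They pass through the coordinate planes with weights
$$
\{e_1,e_2\},\qquad \Pi_0=\{e_1,-e_3\},\qquad \{-e_2,-e_3\}.
$$
Now $\eta_+$ pairs only with the weight $(-\hf,-\hf,-\hf)$, which occurs in
the fibre of $\Sigma$ only at the third plane. So $Z_{\eta_+}$ is the union
of the first two orbits. The first orbit consists of the planes in a fixed
$\C^3$ and has dimension 2, while every component of $Z_{\eta_+}$ has
dimension at least 5. Hence $Z_{\eta_+}$ is the closure of $P\Pi_0$.

The fibre of $\Sigma$ at $\Pi_0$ has the weights $(\hf,-\hf,-\hf)$ and
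$(\hf,\hf,-\hf)$. The root vectors of $-e_1$ and $-e_1-e_2$, respectively,
carry these two weight lines onto that of $(-\hf,-\hf,-\hf)$. So the section
has surjective differential at $\Pi_0$. Therefore $Z_{\eta_+}$ is a
generically reduced local complete intersection of codimension 2, and so it
is reduced.

For any $\eta\ne0$, the closure of the orbit of $[\eta]$ under the complex
group contains $[\eta_+]$. By semicontinuity $\dim Z_\eta\le5$. The Koszul
complex
\be
0\to\cV''^*\to\cV'^*\to\cV^*\to\cV^*|_{Z_\eta}\to0\label{koszul}
\ee
is therefore exact. Taking sections gives an exact sequence
$0\to V''^*\to V'^*\to V^*$. Its maps are equivariant and linear in $\eta$.
They are non-zero, because the bundles are generated by their sections. So
they are non-zero multiples of the transposes of the $z(\eta)$, which proves
(a).

For (b), the fibre of $\cV$ at $\Pi_0$ has the weights $(q+j,0,-p+j)$, with
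$0\le j\le p-q$. It is generated from $g$ by the root $e_1+e_3$, so it lies
in $\cU(\fp)g$. Let $f\in V^*$ vanish on $\cU(\fp)g$. As a section of
$\cV^*$, it vanishes on $P\Pi_0$, hence on the reduced scheme $Z_{\eta_+}$.
Since $H^1(Y,\cV''^*)=0$, the sequence (\ref{koszul}) shows that $f$ comes
from $V'^*$. Thus $f$ vanishes on $\ker z(\eta_+)$.\done

Now identify $\R^7$ with ${\rm Im}\,\Oc$, so that
$G_2={\rm Aut}\,\Oc\subset\Spin(7)$. The stabilizer in $G_2$ of an imaginary
unit $\iota$ is $SU(3)$, and ${\rm Im}\,\Oc=\R\iota\oplus\C^3$. We take the
maximal torus of $\Spin(7)$ diagonal on this $\C^3$. A weight
$(x_1,x_2,x_3)$ then restricts to $SU(3)$ as its class modulo $(1,1,1)$. We
have
$$
\fg_2=\fsl_3\oplus\fa\oplus\bar\fa\qquad 14=8+3+\bar3 .
$$
In $\fso_7$ the irrep 3 occurs in degree 1 (roots $e_j$) and in degree $-2$
(roots $-e_j-e_k$). So each $a\in\fa$ splits by degree as
\be
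a=a_1+a_{-2}.\label{split}
\ee
Neither projection vanishes identically. If the first did, $\fa$ would kill
$\iota$. If the second did, $\fg_2$ would contain the root spaces of all
$\pm e_j$, and these generate $\fso_7$. By Schur's lemma both projections are
isomorphisms. Together with the conjugate statement for $\bar\fa$, this gives
\be
\fso_7=\fg_2+\fp .\label{open}
\ee

Let $\eta\ne0$ be a spinor fixed by $G_2$. Being fixed by $SU(3)$, it is a sum
$\eta_++\eta_-$ of vectors of weights $\pm(\hf,\hf,\hf)$. Both are non-zero,
since the fixed line is real. Write $V_{\le b}$ for the part of $V$ of degree
at most $b$.

\stat{Lemma 2}{\sl If $w\in V_{\le b}$ and $z(\eta)w=0$, then
$$
w\in\sum_{0\le d\le b+p-q}\fa^d\,\cU(\fsl_3)\,g .
$$}

\pf The weights of $V'$ satisfy $|x_1|+|x_3|\le p+q-1$. The vectors
$z(\eta_\pm)g$ would have $|x_1|+|x_3|=p+q$, so they vanish. Hence $z(\eta)$
kills all of $\cU(\fg_2)g$.

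Let $w_b$ be the component of $w$ of degree $b$. The top component of the
equation $z(\eta)w=0$ is $z(\eta_+)w_b=0$. Since $g$ has degree $q-p$, Lemma
1(b) gives $w_b\in\fn_1^d\,\cU(\fsl_3)g$ with $d=b+p-q$, and $w_b=0$ if
$d<0$. In such an expression for $w_b$, replace each factor $a_1$ by the
corresponding $a$ of (\ref{split}). The result $\tilde w$ lies in
$\fa^d\,\cU(\fsl_3)g$ and is killed by $z(\eta)$, and
$w-\tilde w\in V_{\le b-1}$. The claim follows by induction on $b$.\done

\section{Triality and the two groups $\Spin(7)$}

Write $\R^9=\R\oplus\Oc_v$ and $S=\Oc_s\oplus\Oc_c$, where $\Spin(8)$ acts on
the three copies of $\Oc$ by triality. As $\Spin(9)$ is transitive on
$S^{15}$, it is enough to study (\ref{seq}) at the single spinor
$\xi=1\in\Oc_s$.

Let $M$ and $H$ be the stabilizers in $\Spin(8)$ of $\xi$ and of $1\in\Oc_v$.
Both are copies of $\Spin(7)$, and their intersection is $G_2$:
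$$
\xymatrix{
G_2\ar[r]\ar[d]&H\ar[r]\ar[d]&S^7\ar@{=}[d]\\
M\ar[r]\ar[d]&\Spin(8)\ar[r]\ar[d]&S^7\\
S^7\ar@{=}[r]&S^7&
}
$$
The vector module of $H$ is ${\rm Im}\,\Oc_v$. That of $M$ is
${\rm Im}\,\Oc_s$, and $\Oc_v$ is the spinor module of $M$. Section 3 applies
to both groups. We keep its notation for $H$, and write $\fm$ for the Lie
algebra of $M$.

Let $J$ be the Hermitian generator of rotations of the plane
$\langle1,\iota\rangle\subset\Oc_v$. With the torus of $H$ it generates a
maximal torus of $\Spin(9)$, and we take $x_0$ to be the eigenvalue of $J$.
The spinor $\xi$ is real, chiral and fixed by $SU(3)$. So, for a suitable sign
of $J$, it is a sum of vectors of weights $\pm(\hf,\hf,\hf,\hf)$. The other
weights of $\Oc_s$ are $\pm(\hf,\hf,-\hf,-\hf)$ and their permutations in the
last three places. They give the orthonormal coordinates for $M$: a weight
$x$ restricts to $(s_1,s_2,s_3)$, where
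\be
s_j=x_j+\hf(x_0-x_1-x_2-x_3).\label{restr}
\ee
In particular $(s_1,s_2,s_3)$ and $(x_1,x_2,x_3)$ give the same weight of
$SU(3)$. The grading element of $M$, with eigenvalue $s_1+s_2+s_3$, is
\be
h_M=\hf(3J-h),\label{hM}
\ee
and (\ref{split}) and (\ref{open}) hold for it with the same $\fa$.

Let $J'$ generate the rotations of the plane
$\R\oplus\R1\subset\R\oplus\Oc_v$. It is conjugate to $J$ and commutes with
$H$. Put $m=p+q-1$. The top eigenspaces of $J'$ are the $H$-modules of Table
II, and $\pi$ will denote the orthogonal projection onto any of them.

\begin{center}
\begin{tabular}{lcccc}
module&\quad$S\otimes\C$\quad&\quad$\sC$\quad&\quad$\Psi$\quad&\quad$\sG$\\
top eigenvalue&$\hf$&$m$&$m+\hf$&$m+1$\\
top eigenspace&$\Delta$&$V$&$V'$&$V''$
\end{tabular}
\end{center}

\centerline{\underline{Table II}.- From nine to seven dimensions}

\bigskip

Along (\ref{seq}) the top eigenvalue grows by $\hf$ at each step. Hence
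\be
\pi\,z(\xi)=z(\eta)\,\pi,\qquad\eta=\pi\xi .\label{top}
\ee
The maps on the right are those of section 3. Indeed they are
$H$-equivariant, and they are non-zero because $\sC\otimes S\to\Psi$ and
$\Psi\otimes S\to\sG$ are onto. The spinor $\eta$ is fixed by $G_2$. It is not
zero, since the two $J'$-components of a real spinor are complex conjugate.

\stat{Proposition 1}{\sl The map $z(\xi):\sC\to\Psi$ is injective.}

\pf Otherwise its kernel contains an irreducible $M$-module $\sigma$. Let $t$
be the largest eigenvalue of $h_M$ on $\sigma$, and $\sigma_t$ its eigenspace.

We claim that $\pi(\sigma_t)\ne0$. The space $V$ is preserved by the
stabilizer $\mathfrak{q}\subset\fso_9$ of the null line on which $J'=1$. This
subalgebra has codimension 7. As $M$ is transitive on the unit sphere of
$\Oc_v$, the algebra $\fm$ moves the line in 7 independent directions. So
$\fso_9=\fm+\mathfrak{q}$, and $\sC=\cU(\fm)V$. Hence $\sigma$ is not
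orthogonal to $V$. By (\ref{open}) for $M$ we have
$\sigma=\cU(\fg_2)\sigma_t$, and $\pi$ commutes with $G_2$. The claim follows.

Choose $u\in\sigma_t$ with $w=\pi u\ne0$. By (\ref{top}), $z(\eta)w=0$. By
(\ref{hM}), $h=3J-2h_M$, and $J\le m$ on $\sC$. So the $h$-components of $u$
have degree at most $3m-2t$. The same is true of $w$, since $\pi$ commutes
with $h$. Lemma 2 gives
\be
w\in\sum_{0\le d\le 4p+2q-2t-3}\fa^d\,\cU(\fsl_3)\,g .\label{w}
\ee

Let ${\rm pr}:\sC\to\sigma$ be the orthogonal projection, which commutes with
$M$. The vector ${\rm pr}\,g$ has the same $SU(3)$-weight as $g$. So it is a
sum of vectors of $M$-weights $(q+c,c,-p+c)$, for various $c$. If such a
weight occurs in $\sigma$, so does its Weyl conjugate $(q+c,c,p-c)$, and
therefore $p+q+c\le t$. Thus the $h_M$-degrees in ${\rm pr}\,g$ satisfy
$$
q-p+3c\le 3t-4p-2q .
$$
Now $\fsl_3$ preserves the $h_M$-degree, and by (\ref{split}) each element of
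$\fa$ raises it by at most 1. By (\ref{w}), the degrees in ${\rm pr}\,w$ are
at most
$$
(3t-4p-2q)+(4p+2q-2t-3)=t-3 .
$$
So ${\rm pr}\,w$ is orthogonal to $u$. But then
$$
|w|^2=\langle u,\pi u\rangle=\langle u,w\rangle=\langle u,{\rm pr}\,w\rangle=0,
$$
a contradiction.\done

For $p=q=1$ this reduction brings together the two 3-forms compared in [1].
Here $\sC$ is the 3-form of supergravity, and $\pi$ contracts it with a null
vector to give a 2-form on ${\rm Im}\,\Oc$. The kernel of $z(\eta)$ is
$\fg_2$, the space of 2-forms whose contraction with the octonionic 3-form
vanishes.

\section{The quadric of null lines}

Let $X_7$ be the quadric of null lines in $\C^9$. Let $X_6$ be its hyperplane
section formed by the lines in $\Oc_v\otimes\C$.

\stat{Proposition 2}{\sl The composite $\sC\to\Psi\to\sG$ of the maps
$z(\xi)$ is zero, and the second map is onto.}

\pf For an irrep $U$, let $\cE_U$ be the bundle on $X_7$ with fibre
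$U/\fn_\ell U$ at $\ell$, where $\fn_\ell$ is the nilradical of the
stabilizer of $\ell$. At the line on which $J'=-1$, this quotient is the top
eigenspace of Table II. The compact group $\Spin(9)$ is transitive on $X_7$,
so (\ref{top}) holds at every point, with $\eta$ the value of $\xi$ as a
section of $\cE_{S\otimes\C}$. This value never vanishes, because $\xi$ is
real. By Lemma 1(a) we get an exact sequence of $M$-equivariant vector bundles
$$
0\to\cK\to\cE_\sC\to\cE_\Psi\to\cE_\sG\to0 ,
$$
where $\cK$ is the kernel. On global sections it induces the maps $z(\xi)$,
so their composite is zero. The cokernel of $\Psi\to\sG$ embeds in
$H^1(\cE_\sC/\cK)$. Since $H^1(\cE_\sC)=0$, this in turn embeds in
$H^2(\cK)$. It remains to show that $H^2(X_7,\cK)=0$.

Null spinors in seven dimensions are pure, so $X_6$ is a flag variety of $M$.
Take as base point the line on which $J=-1$. By (\ref{restr}) it is the lowest
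weight line of the spinor module of $M$. At this point the fibre of the twist
$\cE_\sC(k)$ has the weights $(m+k,x_1,x_2,x_3)$, with $(x_1,x_2,x_3)$ a
weight of $V$. As $|x_1|+|x_2|+|x_3|\le p+q$, formula (\ref{restr}) gives
$$
s_j\ge\hf(m+k-p-q)=\hf(k-1).
$$
So for $k\ge1$, every irreducible subquotient of the homogeneous bundle
$\cK(k)|_{X_6}$ has a highest weight with $s_1\ge s_2\ge s_3\ge0$. Such a
weight is dominant for $M$, and therefore $H^1(X_6,\cK(k))=0$. The sequence
$$
0\to\cK(k-1)\to\cK(k)\to\cK(k)|_{X_6}\to0
$$
now shows that $H^2(X_7,\cK(k-1))$ embeds in $H^2(X_7,\cK(k))$ for all
$k\ge1$. These groups vanish for large $k$ by Serre's theorem. Hence
$H^2(X_7,\cK)=0$.\done

Propositions 1 and 2, with (\ref{dim}), prove that (\ref{seq}) is exact. The
adjoint of its second map then sends $\sG$ isomorphically onto the orthogonal
complement of the image of $\sC$. So
$$
Q(\eps):\sC\oplus\sG\to\Psi,\qquad (c,\gamma)\mapsto
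z(\eps)c+z(\eps)^\dagger\gamma
$$
is a non-degenerate supercharge. Its uniqueness follows from that of the maps
$z$.

Suppose that (\ref{cliff}) holds. Then $\sC\oplus\sG\oplus\Psi$ is a module
over the Clifford algebra of $S$. So it equals $(44+84+128)\otimes L$ for some
$\Spin(9)$-module $L$. It has only three constituents, and a product of two
non-trivial irreps of a simple Lie algebra is reducible. Hence $L$ is trivial
and $p=q=1$. In that case Clifford multiplication does satisfy (\ref{cliff}).

\section{The Weyl groups of $F_4$ and $E_8$}

We turn to the converse. Let $n\ge9$, let $r$ be the rank of $\Spin(n)$, and
let $Q$ be non-degenerate. Passing to adjoints if necessary, assume that $F$
is irreducible, and decompose $B=\bigoplus B_j$ into irreps. Each
$B_j\otimes S$ contains $F$. So the highest weights of $B_j$ and $F$ differ by
a weight of $S$, and in particular $B_j\not\simeq F$.

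Let $\beta$ be a weight of $S\otimes\C$, with weight vector $v$. The non-zero
real spinor $v+\bar v$ is fixed by the subtorus tangent to $\beta^\perp$, and
$Q(v+\bar v)$ identifies $B$ with $F$ as modules of this subtorus. So the
difference of characters
$$
\Theta=\chi_B-\chi_F,
$$
regarded as a function on the Cartan subalgebra, vanishes on $\beta^\perp$.
For $n\ge9$ there are at least eight such hyperplanes, and hence
$\Theta(x)=O(|x|^8)$. For supergravity these are the sum rules of Curtright
[13].

Let $W$ be the Weyl group and $\rho$ the Weyl vector. Let $\mu_j,\mu$ be the
highest weights of $B_j,F$ shifted by $\rho$, and put
$A_\nu(x)=\sum_{w\in W}\det(w)\,e^{(w\nu,x)}$. Weyl's formula gives
$$
N:=\sum_jA_{\mu_j}-A_\mu=\Theta A_\rho .
$$
If $A_\rho$ vanishes to order $d$ at the origin, then $N=O(|x|^{d+8})$. Apply
the operator $(\nabla^2-|\mu|^2)^2$, divide by $A_\rho$, and let $x\to0$ along
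a regular ray. The result is
$$
\sum_j\left(|\mu_j|^2-|\mu|^2\right)^2\dim B_j=0 .
$$
So all the exponents $y$ in $N=\sum_yc(y)e^{(y,x)}$ lie on one sphere.

The only points of this sphere with the same projection to $\beta^\perp$ as
$y$ are $y$ and its reflection $s_\beta y$. Since $N$ vanishes on
$\beta^\perp$, we get $c(s_\beta y)=-c(y)$. Thus $N$ is alternating under the
group $\Gamma$ generated by $W$ and all the $s_\beta$. The exponents of $N$
form a finite spanning set permuted by $\Gamma$, so $\Gamma$ is {\sl finite}.

If a root $\alpha$ makes an angle $\theta$ with $\beta$, then
$s_\alpha s_\beta$ is a rotation by $2\theta$. It has finite order, so
$4\cos^2\theta$ is an algebraic integer. We have $|\beta|^2=r/4$, and a long
root with $(\alpha,\beta)=1$ gives $4\cos^2\theta=8/r$. Hence $r=4$ or $8$,
and $n=9$, $16$ or $17$.

\smallskip
{\it The case $n=17$.} A short root gives $4\cos^2\theta=\hf$, which is
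impossible.

\smallskip
{\it The case $n=16$.} The roots and the weights of $S$ make up the root
system $E_8$, so $\Gamma=W(E_8)$. The dominant chamber of $D_8$ is divided
into $[W(E_8):W(D_8)]=135$ chambers of $E_8$. Each contains one point of the
regular orbit $\Gamma\mu$, and $c$ has opposite signs on adjacent ones. But
$\mu$ is the only dominant point with $c<0$. So the other 134 chambers would
all be adjacent to that of $\mu$, which has only 8 walls.

\smallskip
{\it The case $n=9$.} The roots and the weights of $S$ make up the root system
$F_4$, which has the same weight lattice as $\Spin(9)$. So $\Gamma=W(F_4)$,
and $N$ is an integral combination of Weyl numerators of $F_4$. Hence $\Theta$
is an integral combination of the disjoint triplets (\ref{gkrs}). A triplet
with coefficient $k>0$ contributes $k$ negative terms, and one with $k<0$
contributes $2|k|$. Since $\Theta$ has exactly one negative term, it is a
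single triplet, with $F$ in the middle. Finally, adding a spinor weight
changes the last Dynkin label by $\pm1$. In (\ref{gkrs}) the changes are
$1+a_4$ and $1+a_3$. So $a_3=a_4=0$, which is the family (\ref{family}).

\smallskip
This completes the proof of the Theorem.

\section{Elliptic complexes on the Cayley plane}

On a 16-manifold with a $\Spin(9)$-structure the cotangent space is $S$, and a
non-degenerate supercharge is the same thing as an invertible equivariant
first order symbol. The Theorem therefore has a geometric form, in which we
denote the associated bundles by the names of their fibres.

\stat{Corollary}{\sl Consider determined first order elliptic operators with
$\Spin(9)$-equivariant symbol and irreducible source or target. Up to
adjoints, rescaling and terms of order zero, they are exactly the operators
$\sC_{pq}\oplus\sG_{pq}\to\Psi_{pq}$ with symbol $Q$. On $\Oc\mathbb{P}^2$ and
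on its non-compact dual, the gradients form elliptic complexes
$$
0\to C^\infty(\sC_{pq})\to C^\infty(\Psi_{pq})\to C^\infty(\sG_{pq})\to0,
\qquad p\ge q\ge1 .
$$}

\pf Only the vanishing of the composite remains to be checked. By (\ref{seq})
it involves only the antisymmetric part of the second covariant derivative, so
it is a curvature term. The curvature tensor of these symmetric spaces is
$\Spin(9)$-invariant. The composite is thus an equivariant map
$\sC_{pq}\to\sG_{pq}$, which is zero by Schur's lemma.\done

For the structure group $\Spin(n)$ in $n$ dimensions, the elliptic
combinations of gradients were classified by Branson (1997) [14]; see also
Pilca [15]. There the irreps restrict without multiplicity to the stabilizer
of a covector, and the symbol can be tested on one irreducible piece at a
time. This fails for $M\subset\Spin(9)$, which is why the passage through
$G_2$ was used.

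Our results concern free multiplets, and we make no claim about interactions.
The triplets with $a_3,a_4$ even and not both zero also balance bosons against
fermions [2], but by the Theorem no charge linear in $\eps$ pairs their
states. We do not know whether maps of degrees $a_3+1$ and $a_4+1$ in $\eps$
give them an exact sequence like (\ref{seq}).

Other uses of the triplets and of the Cayley plane can be found in [16], [17].

\section*{References}
\begin{enumerate}
\item[{[1]}] Boya L J 2003 Octonions and $M$-theory, presented at the 24th
International Colloquium on Group-Theoretical Methods in Physics (Paris, 2002)
\item[{[2]}] Pengpan T and Ramond P 1999 M(ysterious) patterns in $SO(9)$
{\it Phys. Rep.} {\bf 315} 137 (hep-th/9808190)
\item[{[3]}] Gross B, Kostant B, Ramond P and Sternberg S 1998 The Weyl
character formula, the half-spin representations, and equal rank subgroups
{\it Proc. Natl Acad. Sci. USA} {\bf 95} 8441 (math/9808133)
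\item[{[4]}] Brink L, Ramond P and Xiong X 2002 Supersymmetry and Euler
multiplets {\it JHEP} {\bf 0210} 058 (hep-th/0207253)
\item[{[5]}] Ramond P 2004 The sirens of eleven dimensions (hep-th/0411024)
\item[{[6]}] Baez J C 2002 The octonions {\it Bull. Amer. Math. Soc.} {\bf 39}
145
\item[{[7]}] Adams J F 1996 {\it Lectures on Exceptional Lie Groups}
(University of Chicago Press)
\item[{[8]}] Brink L 2002 Euler multiplets and light-cone supersymmetry
(hep-th/0203008)
\item[{[9]}] Nahm W 1978 Supersymmetries and their representations
{\it Nucl. Phys.} B {\bf 135} 149
\item[{[10]}] Stein E M and Weiss G 1968 Generalization of the Cauchy--Riemann
equations and representations of the rotation group {\it Amer. J. Math.}
{\bf 90} 163
\item[{[11]}] Bott R 1957 Homogeneous vector bundles {\it Ann. Math.} {\bf 66}
203
\item[{[12]}] Weyman J 2003 {\it Cohomology of Vector Bundles and Syzygies}
(Cambridge University Press)
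\item[{[13]}] Curtright T L 1982 {\it Phys. Rev. Lett.} {\bf 48} 1704
\item[{[14]}] Branson T 1997 Stein--Weiss operators and ellipticity
{\it J. Funct. Anal.} {\bf 151} 334
\item[{[15]}] Pilca M 2010 A new proof of Branson's classification of elliptic
generalized gradients (arXiv:1003.1451)
\item[{[16]}] Kostant B 1999 A cubic Dirac operator and the emergence of Euler
number multiplets of representations for equal rank subgroups
{\it Duke Math. J.} {\bf 100} 447
\item[{[17]}] Sati H 2008 $\Oc P^2$ bundles in $M$-theory (arXiv:0807.4899)
\end{enumerate}

\end{document}
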